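\documentclass[reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\allowdisplaybreaks

\begin{document}

\title[Rigidity beyond the Serrin threshold]{The nonlinear Schr\"odinger equation in a half-space at the critical boundary value: rigidity beyond the Serrin threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w_0$ be the even positive homoclinic solution of $-w''+w=w^p$. Fern\'andez and Weth asked whether $w_0(x_N)$ is the only bounded positive solution of
\[
-\Delta v+v=v^p\quad\text{in }\R^N_+,\qquad v=w_0(0)\quad\text{on }\partial\R^N_+,
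\]
that tends to zero uniformly as $x_N\to\infty$. The answer is known to be positive for $N\le5$ and negative for $N\ge8$. We prove that it is positive for $N=6$ and all $p$ in an interval $(1,p_0)$, with no assumption of symmetry, smallness or decay in the tangential variables. In this dimension the Lane--Emden inequality behind the earlier uniqueness proofs has positive solutions. We also show that $w_0$ is isolated in $L^\infty$ for $N=6$ and every $p>1$, and for $N=7$ when the cubic coefficient $\kappa(p)$ of the reduced equation is negative. With the constructions of Le, this decides local uniqueness for all $N$ and $p$, apart from the zeros of $\kappa$ in dimension seven.

The main step is a Liouville theorem for the limit equation $-\Delta v=v\log v$. Its proof combines a chain of maximum principles, a one-dimensional envelope that obeys a Hamiltonian inequality, and two opposing bounds for spherical means in $\R^5$.
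\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $N\ge2$ and $p>1$. Points of $\R^N_+$ are written $x=(x',t)$ with $x'\in\R^{N-1}$ and $t>0$. We study
\begin{equation}\label{eq_P}
\begin{cases}
-\Delta v+v=v^p&\text{in }\R^N_+,\\
v=c_p&\text{on }\partial\R^N_+,\\
v(x',t)\to0&\text{as }t\to\infty,\text{ uniformly in }x',
\end{cases}
\qquad c_p:=\Big(\frac{p+1}2\Big)^{\frac1{p-1}}.
\end{equation}
A \emph{solution} will always be a bounded positive function in $C^2(\R^N_+)\cap C(\overline{\R^N_+})$. One solution is
\[
w_0(t)=c_p\Big[\cosh\Big(\frac{p-1}2\,t\Big)\Big]^{-\frac2{p-1}}.
\]
Fern\'andez and Weth \cite{FW} showed that there are infinitely many solutions if the boundary value is lowered to a constant in $(0,c_p)$, and none if it is raised. They asked whether $w_0$ is the only solution of \eqref{eq_P}; see \cite[Remark 1.1(e)]{FW}.

Sourdis answered affirmatively for $N\le3$ \cite{So1}, and then for $N\le5$, $p<3$ and for $N\le4$, $p=3$ \cite{So2}. Le \cite{Le} proved uniqueness for $N\le5$ and all $p$. He also constructed solutions arbitrarily close to $w_0$ for $N\ge8$, and for $N=7$ when a certain coefficient $\kappa(p)$ is positive. The dimension $N=6$ is \cite[Open problem 4]{Le}, and the case $N=7$, $\kappa(p)\le0$ is also left open there. To our knowledge, uniqueness has not been proved for any $p$ in any dimension $N\ge6$.

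\subsection{The obstruction and three mechanisms}

Put $Z=-w_0'$ and $\nu=\int_0^\infty Z^2\,dt$. The proofs in \cite{So2,Le} show that, for a solution $v\ne w_0$, the projection
\[
\lambda(x')=\frac1\nu\int_0^\infty(v-w_0)Z\,dt
\]
is a positive supersolution of a Lane--Emden equation in $\R^{N-1}$, at best the quadratic one. This is absurd when $N-1\le4$, but not in $\R^5$, where the exponent $2$ exceeds the Serrin exponent. Even the equation $-\Delta\lambda=C\lambda^2+\kappa\lambda^3$ has a bounded positive solution in $\R^5$ for all $C,\kappa>0$ \cite[Proposition 16]{Le}. A proof in dimension six must therefore bound $-\Delta\lambda$ from above as well, with a good constant and at every amplitude. This requires control of the shape of $v$ in the variable $t$. We use three mechanisms.

\emph{Spherical means.} A positive supersolution of the quadratic equation in $\R^5$ has spherical means at most $2.3\,r^{-2}$. In the other direction, an inequality $-\Delta g\le\tau g$ keeps the means of $g$ above a Bessel function. The two bounds conflict when $\tau$ is small enough compared with $\sup g$.

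\emph{The logarithmic limit.} After a dilation, \eqref{eq_P} tends as $p\downarrow1$ to
\begin{equation}\label{eq_log}
\begin{cases}
-\Delta v=v\log v&\text{in }\R^N_+,\\
v=\sqrt e&\text{on }\partial\R^N_+,\\
v(x',t)\to0&\text{as }t\to\infty,\text{ uniformly in }x'.
\end{cases}
\end{equation}
For this problem, several logarithmic derivatives of $v$ satisfy equations to which the maximum principle applies, however large $v$ is.

\emph{An envelope.} The supremum in $x'$ of one of these derivatives generates a function of $t$ alone. Its Hamiltonian identity bounds $\tau$, and the bound is exact to leading order at small amplitude.

\subsection{Main results}

\begin{theorem}[Rigidity in dimension six]\label{thm_main}
There is $p_0>1$ such that, for $N=6$ and $1<p<p_0$, the profile $w_0$ is the only solution of \eqref{eq_P}.
\end{theorem}

The global part of the proof is the following statement.

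\begin{theorem}[The logarithmic equation]\label{thm_log}
For $2\le N\le6$, the only solution of \eqref{eq_log} is $\sqrt e\,e^{-t^2/4}$.
\end{theorem}

Near $w_0$ we can treat every exponent, and also dimension seven. Let $f(s)=s^p-s$ and $\mathcal L=-\partial_t^2-f'(w_0)$. Following \cite[Section 7]{Le}, let $h$ be the decaying solution of
\begin{equation}\label{eq_h}
\mathcal Lh=\tfrac12f''(w_0)Z^2-C_pZ,\qquad h(0)=0,\qquad\int_0^\infty hZ\,dt=0,
\end{equation}
where $C_p=\frac1{2\nu}\int_0^\infty f''(w_0)Z^3\,dt$, and set
\begin{equation}\label{eq_kappa}
\kappa(p)=\frac1\nu\int_0^\infty\Big(f''(w_0)Z^2h+\frac16f'''(w_0)Z^4\Big)dt.
\end{equation}
By \cite[Remark 3 and Appendix A]{Le}, $\kappa$ is positive for $p\ge2$ and negative for $p$ near $1$.

\begin{theorem}[Local rigidity]\label{thm_local}
Let $p>1$. Suppose that $N\le6$, or that $N=7$ and $\kappa(p)<0$. Then there is $\delta>0$ such that $w_0$ is the only solution of \eqref{eq_P} with $\|v-w_0\|_{L^\infty}<\delta$.
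\end{theorem}

The solutions of \cite[Theorems 5 and 6]{Le}, which exist for $N\ge8$ and for $N=7$ with $\kappa(p)>0$, accumulate at $w_0$ in $L^\infty$. So Theorem \ref{thm_local} is sharp in the following sense.

\begin{corollary}
Let $N\ge2$ and $p>1$, with $\kappa(p)\ne0$ if $N=7$. Then $w_0$ is an isolated solution of \eqref{eq_P} in $L^\infty$ if and only if $N\le6$, or $N=7$ and $\kappa(p)<0$.
\end{corollary}

These results do not answer the question of \cite{FW} in full. The number $p_0$ comes from a compactness argument and is not explicit. For $N=6$ with $p\ge p_0$, and for $N=7$ with $\kappa(p)<0$, we do not exclude solutions far from $w_0$.

Several ingredients have earlier sources. The projection on $Z$ is due to Sourdis \cite{So2}. Section \ref{sec_local} adapts the tail estimate and the transverse estimate of \cite{Le}, and it uses the identity of Obata \cite{Ob} in the manner of Gidas and Spruck \cite{GS}. The logarithmic equation and its Gaussian solutions go back to \cite{BM}, and the limit $p\downarrow1$ is studied for other boundary conditions in \cite{WZ,GMS}. A quantity analogous to our function $\omega$ below occurs in \cite{Cl}, for zero boundary data. The Hessian bound in Lemma \ref{lem_chain} is of the type introduced by Hamilton \cite{Ha}; see \cite{Re} for nonlinear versions.

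\subsection{Organization}
Section \ref{sec_prelim} fixes notation, and Section \ref{sec_means} contains the estimates for spherical means. Theorems \ref{thm_log}, \ref{thm_local} and \ref{thm_main} are proved in Sections \ref{sec_log}, \ref{sec_local} and \ref{sec_limit}, respectively.

\section{Preliminaries}\label{sec_prelim}

We write $\nabla'$ and $\Delta'$ for operators in $x'$, dropping the prime for functions of $x'$ alone. A solution in $\R^N_+$ is also a solution in every higher dimension. Hence statements for $N\le6$ need only be proved for $N=6$.

Let $m=p-1$. A function $v$ solves \eqref{eq_P} if and only if $v(\cdot/\sqrt m)$ solves
\begin{equation}\label{eq_Pm}
-\Delta v=f_m(v)\ \text{ in }\R^N_+,\qquad v=W_m(0)\ \text{ on }\partial\R^N_+,\qquad v\to0\ \text{ uniformly as }t\to\infty,
\end{equation}
where
\[
f_m(s)=\frac{s(s^m-1)}m,\qquad W_m(t)=w_0(t/\sqrt m).
\]
As $m\downarrow0$, these functions converge uniformly on bounded sets to
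\[
f_0(s)=s\log s,\qquad W_0(t)=\sqrt e\,e^{-t^2/4},
\]
and \eqref{eq_log} is the case $m=0$ of \eqref{eq_Pm}. We have $f_m''(s)=(1+m)s^{m-1}$. The explicit formulas give, uniformly for $0\le m\le1$,
\begin{equation}\label{eq_unif}
f_m'\le-\tfrac12\ \text{ on }(0,e^{-2}],\qquad e^{-t^2/4}\le W_m\le Ce^{-t},\qquad 0\le-W_m'\le\tfrac t2W_m .
\end{equation}

We use the following known facts, for $p>1$.
\begin{enumerate}[label=(F\arabic*)]
\item A solution $v\ne w_0$ of \eqref{eq_P} satisfies $v>w_0$ in $\R^N_+$ and decays exponentially in $t$, uniformly in $x'$ \cite{So1}, \cite[Lemmas 7 and 8]{Le}. By Schauder estimates, its derivatives up to order three are bounded, and those up to order two decay exponentially.
\item The operator $\mathcal L$ on $(0,\infty)$ with the Dirichlet condition has ground state $Z$ and ground state energy $0$. On $Z^\perp$ one has $\mathcal L\ge\gamma>0$, with $\gamma=(p-1)(3-p)$ if $p\le2$ \cite[Lemma 17]{Le}. Thus, in the variables of \eqref{eq_Pm}, the gap is at least $1$ for $0<m\le1$.
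\end{enumerate}

We also use the standard maximum principle for unbounded domains. Let $D$ be bounded above in an open set, with $D\le0$ on its boundary, and let $\Delta D\ge\beta^2D$ wherever $D>0$, for some $\beta>0$. Then $D\le0$. In a slab of width $t_0$, the same holds for $\Delta D\ge-KD$ if $Kt_0^2<\pi^2$.

\section{Spherical means in five dimensions}\label{sec_means}

Fix a point $x_0\in\R^5$. A bar denotes the mean over the sphere of radius $r$ about $x_0$.

\begin{lemma}\label{lem_upper}
Let $F$ be convex and positive on $(0,\infty)$, with $F(s)/s^2$ nonincreasing. If $\lambda\in C^2(\R^5)$ is positive and $-\Delta\lambda\ge F(\lambda)$, then
\[
r^2\,\frac{F(\bar\lambda(r))}{\bar\lambda(r)}\le2.3\qquad\text{for all }r>0.
\]
\end{lemma}

\begin{proof}
Jensen's inequality gives $-\Delta\bar\lambda\ge F(\bar\lambda)$, so $\bar\lambda$ decreases. Fix $r_1>0$ and put $y=F(\bar\lambda(r_1))\bar\lambda(r_1)^{-2}\,\bar\lambda$. Then $-\Delta y\ge y^2$ for $r\ge r_1$, and we must show that $r_1^2y(r_1)\le2.3$. Set
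\[
M=r^2y,\qquad u=-\frac{ry'}y-2,
\]
and let a dot denote differentiation in $\log r$. Since $y$ is a positive concave function of $r^{-3}\in(0,\infty)$, the product $r^3y$ is nondecreasing, that is, $u\le1$. For $r\ge r_1$,
\[
\dot M=-uM,\qquad \dot u\ge M-(2+u)(1-u).
\]

Suppose that $M>2.3$ at $r_1$. As long as $u\le0$, the function $M$ does not decrease and $\dot u\ge M-\frac94>0.05$. Hence there is $r_2\ge r_1$ at which $u\ge0$ and $M>2.3$. The function
\[
D=M-(1-u)(2.3+2u)
\]
is then positive at $r_2$. As long as $D\ge0$ and $u\ge0$, we have $\dot u\ge D+(1-u)(0.3+u)\ge D$, and
\[
\dot D=-uM+(0.3+4u)\dot u\ge(0.3+3u)D+(1-u)\big(2u^2-0.8u+0.09\big)\ge0,
\]
because the quadratic has negative discriminant. So $\dot u\ge D(r_2)>0$ for all $r\ge r_2$. This contradicts $u\le1$.
\end{proof}

\begin{lemma}\label{lem_lower}
Let $g\in C^2(\R^5)$ be positive.
\begin{enumerate}[label=(\roman*)]
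\item If $-\Delta g\le\tau g$ with $\tau>0$, then $\bar g(\pi/\sqrt\tau)\ge3\pi^{-2}g(x_0)$.
\item If $\Delta\log g\ge-\frac52$, then $\bar g(r)\ge e^{-r^2/4}g(x_0)$ for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J(r)=3s^{-3}(\sin s-s\cos s)$ with $s=\sqrt\tau\,r$. Then $-\Delta J=\tau J$, $J(0)=1$, $J>0$ for $s\le\pi$, and $J=3\pi^{-2}$ at $s=\pi$. On this range $r^4(\bar g'J-\bar gJ')$ is nondecreasing, and it vanishes at $0$. So $\bar g/J$ is nondecreasing.

(ii) The function $\log g+|x-x_0|^2/4$ is subharmonic. Apply the mean value inequality and then Jensen's inequality.
\end{proof}

\begin{corollary}\label{cor_pinch}
If $0<k_-\le k_+<\frac{30}{23}k_-$, then no bounded positive $\lambda\in C^2(\R^5)$ satisfies $k_-\lambda^2\le-\Delta\lambda\le k_+\lambda^2$.
\end{corollary}

\begin{proof}
Take $\tau=k_+\sup\lambda$ and $r=\pi/\sqrt\tau$. The two lemmas give $3k_-\lambda(x_0)\le2.3\,k_+\sup\lambda$ for every $x_0$, which is impossible.
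\end{proof}

\section{The logarithmic problem}\label{sec_log}

In this section $N=6$, $v$ is a solution of \eqref{eq_log}, and $w=W_0$.

\subsection{Maximum principles}

Call a smooth function on $\overline{\R^N_+}$ \emph{tame} if it and each of its derivatives is bounded by a polynomial in $t$, uniformly in $x'$.

Choose $s>0$ with $w(s)\le e^{-2}$. By \eqref{eq_unif}, the function $D=w(\cdot+s)-v$ satisfies $\Delta D\ge\frac12D$ where it is positive, so $D\le0$. Also $\Delta v\ge v$ for large $t$. Hence
\begin{equation}\label{eq_vbounds}
w(t+s)\le v\le Ce^{-t},\qquad|\log v|\le C(1+t)^2.
\end{equation}
Now use Harnack's inequality and Schauder estimates on balls of radius comparable to $(1+t)^{-1}$, and boundary Schauder estimates for $t\le1$ \cite{GT}. They show that $\log v$ is tame.

For a smooth function $H>0$, put $\A_HU=-H^{-2}\operatorname{div}(H^2\nabla U)$.

\begin{lemma}\label{lem_mp}
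Let $U$ be tame. Then $U\le0$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $H\le Ce^{-t}$, $\nabla\log H$ is tame, $\A_HU+U\le0$ wherever $U>0$, and on $\{t=0\}$ either $U\le0$ or $U_t\equiv0$.
\item $\A_vU=0$, and $U\le0$ on $\{t=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Test with $H^2\zeta U_+$, where $\zeta=e^{-|x'|}$. All integrals converge, there is no boundary term, and
\[
\int H^2\zeta\big(|\nabla U_+|^2+U_+^2\big)\le\int H^2\zeta\,U_+|\nabla U_+|.
\]
Thus $U_+=0$.

(ii) Let $u=U_+e^{-\varepsilon|x'|}$. Testing with $v^2U_+e^{-2\varepsilon|x'|}$ gives
\[
\int v^2|\nabla u|^2=\varepsilon^2\int v^2u^2.
\]
On the other hand, the equation for $v$ gives
\[
\int v^2|\nabla u|^2=\int|\nabla(vu)|^2-\int(\log v)\,v^2u^2.
\]
Choose $t_1$ with $\log v\le-1$ for $t\ge t_1$. The last identity yields
\[
\int_{t>t_1}v^2u^2\le\int v^2|\nabla u|^2+C\int_{t<t_1}v^2u^2.
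\]
On $\{t<t_1\}$ the weight $v$ is comparable to $1$, and $u$ vanishes at $t=0$, so Poincar\'e's inequality in $t$ applies. Therefore $\int v^2u^2\le C\int v^2|\nabla u|^2$, with $C$ independent of $\varepsilon$. For small $\varepsilon$ this forces $u=0$.
\end{proof}

\subsection{Convexity and a Hessian bound}

Define
\[
z=\log\frac vw,\qquad q=e^z-1,\qquad\omega=z_t,\qquad\eta=q_t=e^z\omega,
\]
and let $g=\omega(\cdot,0)=\eta(\cdot,0)$ and $g_0=\sup g$. The equation for $v$ takes the forms
\begin{equation}\label{eq_z}
-\Delta z+tz_t=|\nabla z|^2+z,\qquad-\Delta q+tq_t=(1+q)z,
\end{equation}
with $z=q=0$ on $\{t=0\}$. Note that $\A_v=-\Delta+t\partial_t-2\nabla z\cdot\nabla$. When we differentiate \eqref{eq_z} in $t$, the derivative of the drift cancels a term on the right, and we get
\begin{equation}\label{eq_omega}
\A_v\omega=0,\qquad-\Delta\eta+t\eta_t=z\eta .
\end{equation}
Evaluating \eqref{eq_z} at $t=0$ gives
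\begin{equation}\label{eq_bc}
\omega_t=-g^2,\qquad\eta_t=0\qquad\text{on }\{t=0\}.
\end{equation}

By Lemma \ref{lem_mp}(ii), $g_1\le\omega\le g_0$, where $g_1=\inf g$. By \eqref{eq_bc}, $\omega\le g-g^2t+Ct^2$ for $t\le1$. Hence $g_1\le g_1-g_1^2t+Ct^2$ for $t\le1$, which forces $g_1=0$. We have shown that
\[
0\le\omega\le g_0,\qquad0\le z\le g_0t.
\]
If $g_0=0$, then $v=w$. \emph{For the rest of this section we assume $g_0>0$}, and we seek a contradiction.

The function $H=w\eta=v\omega$ satisfies $0\le H\le g_0v$, $H\not\equiv0$, and
\[
-\Delta H=(\log v)H,\qquad H_t=0\ \text{ on }\{t=0\}.
\]
After even reflection, Harnack's inequality shows that $H>0$ on $\overline{\R^N_+}$. With Schauder estimates as above, it also shows that $\nabla\log H$ is tame. We can therefore define the tame function
\[
\chi=\partial_t\log\eta .
\]

\begin{lemma}\label{lem_chain}
We have $0\le\chi\le g_0$, $\chi(\cdot,0)=0$, $\chi_t(\cdot,0)>0$, and
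\begin{equation}\label{eq_chi}
\chi_{tt}+(2\chi-t)\chi_t-\chi+\omega=-\Delta'\chi-2\nabla'\log\eta\cdot\nabla'\chi .
\end{equation}
Moreover $\partial_i^2\log\eta\ge-\frac12$ for $i=1,\dots,5$.
\end{lemma}

\begin{proof}
Put $u=\log\eta$. Then $-\Delta u+tu_t=|\nabla u|^2+z$ and $\A_H=-\Delta+t\partial_t-2\nabla u\cdot\nabla$. Differentiating in $t$ gives $\A_H\chi+\chi=\omega$, which is \eqref{eq_chi}. By \eqref{eq_bc}, $\chi=0$ on the boundary. Lemma \ref{lem_mp}(i), applied to $-\chi$ and to $\chi-g_0$, gives $0\le\chi\le g_0$. Since $\omega>0$, Hopf's lemma gives $\chi_t(\cdot,0)>0$.

Next, differentiating \eqref{eq_z} twice in $x_i$ gives $\A_vz_{ii}=z_{ii}+2|\nabla z_i|^2$. So $U=-z_{ii}-\frac12$ satisfies $\A_vU\le-U-2U^2$, and $U=-\frac12$ on the boundary. Lemma \ref{lem_mp}(i) gives $z_{ii}\ge-\frac12$.

Finally, $\A_Hu_{ii}=2|\nabla u_i|^2+z_{ii}\ge2u_{ii}^2-\frac12$. So $U=-u_{ii}-\frac12$ satisfies $\A_HU\le-2U-2U^2$, and $U_t=-\chi_{ii}=0$ on the boundary. Lemma \ref{lem_mp}(i) gives $U\le0$.
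\end{proof}

Let $b=\sqrt{2/\pi}$, and let $d\mu=b\,e^{-t^2/2}dt$ on $(0,\infty)$. Then $\int d\mu=\int t^2d\mu=1$ and $\int t\,d\mu=b$. For locally Lipschitz $G$ such that $G$ and $G'$ grow at most exponentially,
\begin{equation}\label{eq_ibp}
\int tG\,d\mu=\int G'\,d\mu\qquad\text{if }G(0)=0.
\end{equation}

\begin{lemma}\label{lem_super}
The function $\lambda(x')=\int\eta(x',t)\,d\mu$ satisfies $\lambda\ge g$ and
\[
-\Delta\lambda\ge b^2\lambda\log(1+\lambda/b)\qquad\text{in }\R^5.
\]
\end{lemma}

\begin{proof}
Since $\chi\ge0$, the function $\eta$ is nondecreasing in $t$. Hence $\lambda\ge g$, and $q/t$ is nondecreasing in $t$. Let $\Phi(s)=(1+s)\log(1+s)-s$. By \eqref{eq_omega}, \eqref{eq_bc} and \eqref{eq_ibp},
\[
\lambda=\int tq\,d\mu,\qquad-\Delta\lambda=\int z\eta\,d\mu=\int t\,\Phi(q)\,d\mu .
\]
Convexity gives $\Phi(q)\ge\Phi(\lambda t)+(q-\lambda t)\log(1+\lambda t)$. Under the probability measure $t^2d\mu$, the nondecreasing function $q/t-\lambda$ has mean zero. Chebyshev's integral inequality therefore gives $\int t(q-\lambda t)\log(1+\lambda t)\,d\mu\ge0$. Using \eqref{eq_ibp} again,
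\[
-\Delta\lambda\ge\int t\,\Phi(\lambda t)\,d\mu=\lambda\int\log(1+\lambda t)\,d\mu .
\]
The function $s^{-1}\log(1+s)$ is convex, and $t$ has mean $1/b$ under the probability measure $b^{-1}t\,d\mu$. By Jensen's inequality the last integral is at least $b^2\log(1+\lambda/b)$.
\end{proof}

\subsection{The envelope}

Define functions of $t$ alone by
\[
\hat\chi=\sup_{x'}\chi(x',\cdot),\qquad\hat\eta=g_0\exp\int_0^t\hat\chi,\qquad\hat q=\int_0^t\hat\eta,\qquad\hat z=\log(1+\hat q),\qquad\hat\omega=\hat z'.
\]
Since $\chi$ is tame, $\hat\chi$ is Lipschitz and semiconvex on bounded intervals. Its right derivative, which we denote by $\hat\chi'$, grows at most polynomially.

We have $\eta\le\hat\eta$, and $\eta(x',s)/\eta(x',t)\ge\hat\eta(s)/\hat\eta(t)$ for $s\le t$. Since $1/\omega=(1+\int_0^t\eta)/\eta$, it follows that $\omega\le\hat\omega$. Also $0\le\hat\eta'\le g_0\hat\eta$, so $\hat\eta\le g_0(1+\hat q)$. Thus
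\begin{equation}\label{eq_hat}
\omega\le\hat\omega\le g_0,\qquad\hat z\le g_0t .
\end{equation}
Put $\tau=\hat\chi'(0)$. Since $\hat\chi(0)=0$, we have $\tau\ge\chi_t(x',0)>0$ for every $x'$. Evaluating \eqref{eq_omega} at $t=0$ gives
\begin{equation}\label{eq_gtau}
-\Delta g=\eta_{tt}(\cdot,0)=\chi_t(\cdot,0)\,g\le\tau g\qquad\text{in }\R^5 .
\end{equation}

\begin{proposition}\label{prop_env}
The function $\theta=\hat\chi'+\hat\chi^2-t\hat\chi+\hat z$ is nondecreasing, $\theta(0)=\tau$, and
\begin{equation}\label{eq_env}
\tau\int\hat\eta\,d\mu\le b\,g_0^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: monotonicity.} Let $t_0>0$ be a point at which $\hat\chi$ is twice differentiable; almost every point is of this kind. Choose $x_k'$ with $\chi(x_k',t_0)\to\hat\chi(t_0)$. The derivatives of $\chi(\cdot,t_0)$ are bounded, so $\nabla'\chi\to0$ and $\limsup\Delta'\chi\le0$ at $(x_k',t_0)$. Also $\nabla'\log\eta$ is bounded on $\{t=t_0\}$.

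Along a subsequence, $\chi(x_k',\cdot)$ converges in $C^2_{\rm loc}$ to a function $y\le\hat\chi$ with $y(t_0)=\hat\chi(t_0)$. Hence $y'=\hat\chi'$ and $y''\le\hat\chi''$ at $t_0$. Passing to the limit in \eqref{eq_chi} and using \eqref{eq_hat}, we find
\[
\theta'=\hat\chi''+(2\hat\chi-t)\hat\chi'-\hat\chi+\hat\omega\ge0\qquad\text{at }t_0 .
\]
By semiconvexity, the singular part of the measure $\hat\chi''$ is nonnegative. So $\theta$ is nondecreasing, and clearly $\theta(0)=\tau$.

\emph{Step 2: the Hamiltonian identity.} The definition of $\theta$ says that, almost everywhere,
\begin{equation}\label{eq_etahat}
\hat\eta''-t\hat\eta'=(\theta-\hat z)\hat\eta,\qquad\text{with }\hat\eta'(0)=0 .
\end{equation}
Integrating once gives
\[
\hat q''-t\hat q'+(1+\hat q)\hat z=\Theta,\qquad\Theta(t):=\int_0^t\theta\hat\eta .
\]
Therefore $\hat v=w(1+\hat q)$ solves $\hat v''+\hat v\log\hat v=w\Theta$, with $\hat v(0)=\sqrt e$ and $\hat v'(0)=\sqrt e\,g_0$. Multiply this equation by $-2\hat v'=w\big(t(1+\hat q)-2\hat\eta\big)$ and integrate over $(0,\infty)$. There is no contribution from infinity, by \eqref{eq_hat}, and $\int_0^{\sqrt e}s\log s\,ds=0$. We obtain
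\[
b\,g_0^2=\int\Theta\big(t(1+\hat q)-2\hat\eta\big)d\mu=\int\hat\eta\big(\theta+\theta\hat q-\Theta\big)d\mu,
\]
where the second equality is \eqref{eq_ibp} with $G=\Theta(1+\hat q)$. By Step 1, $\Theta\le\theta\hat q$ and $\theta\ge\tau$. This proves \eqref{eq_env}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm_log}]
Lemma \ref{lem_upper} applies to the function $\lambda$ of Lemma \ref{lem_super}, with $F(s)=b^2s\log(1+s/b)$. Since $\lambda\ge g$, we get for every center $x_0$ and every radius $r$
\begin{equation}\label{eq_ceiling}
r^2b^2\log\big(1+\bar g(r)/b\big)\le2.3 .
\end{equation}
In Steps 1 and 2 we choose the centers so that $g(x_0)\to g_0$.

\emph{Step 1: $g_0<3$.} By Lemma \ref{lem_chain}, $\Delta\log g\ge-\frac52$. Lemma \ref{lem_lower}(ii) and \eqref{eq_ceiling} with $r^2=6$ give
\[
\frac{12}\pi\log\big(1+e^{-3/2}g_0/b\big)\le2.3 .
\]
As $3e^{-3/2}/b>0.83$ and $\frac{12}\pi\log1.83>2.3$, we conclude that $g_0<3$.

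\emph{Step 2: a lower bound for $\tau$.} Use \eqref{eq_gtau}, Lemma \ref{lem_lower}(i) and \eqref{eq_ceiling} with $r=\pi/\sqrt\tau$. Since $2\pi/2.3>2.73$ and $3/(\pi^2b)>0.38$,
\[
\tau\ge\frac{2\pi}{2.3}\log\Big(1+\frac{3g_0}{\pi^2b}\Big)\ge L(g_0),\qquad L(s):=2.73\log(1+0.38s).
\]
The function $L$ is concave, $L(0)=0$, and $L(3)>2.07$. By Step 1, $\tau\ge\vartheta g_0$ with $\vartheta=0.69$.

Moreover, $\Psi=L+L^2/10$ is concave on $[0,\infty)$, because $\Psi'$ is a positive multiple of $(1+L/5)e^{-L/2.73}$, which decreases. Since $\Psi(0)=0$ and $\Psi(3)>2.4$, we obtain
\begin{equation}\label{eq_taulow}
\tau\Big(1+\frac\tau{10}\Big)\ge\Psi(g_0)>0.8\,g_0 .
\end{equation}

\emph{Step 3: an upper bound for $\tau$.} For $0\le t\le\vartheta$ we have $\theta-\hat z\ge\tau-g_0t\ge\tau(1-t/\vartheta)\ge0$, and $\hat\eta\ge g_0$. So \eqref{eq_etahat} gives
\[
\hat\eta'(t)=\int_0^te^{(t^2-s^2)/2}(\theta-\hat z)\hat\eta\,ds\ge g_0\tau\Big(t-\frac{t^2}{2\vartheta}\Big)\qquad(0\le t\le\vartheta).
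\]
Also $\hat\eta'\ge0$ everywhere, and $\mu\big((t,\infty)\big)\ge1-bt$. Hence
\[
\int\hat\eta\,d\mu=g_0+\int_0^\infty\hat\eta'(t)\,\mu\big((t,\infty)\big)dt\ge g_0+g_0\tau\Big(\frac{\vartheta^2}3-\frac{5b\vartheta^3}{24}\Big)\ge g_0\Big(1+\frac\tau{10}\Big).
\]
Now \eqref{eq_env} gives $\tau(1+\tau/10)\le bg_0<0.8\,g_0$, which contradicts \eqref{eq_taulow}. Therefore $g_0=0$ and $v=w$.
\end{proof}

\begin{remark}
The argument does not extend to $N=7$. The solution $24(1+|x'|^2)^{-2}$ of $-\Delta\lambda=\lambda^2$ in $\R^6$ shows that the constant of Lemma \ref{lem_upper} would have to be at least $6$ there.
\end{remark}

\section{Solutions close to the profile}\label{sec_local}

We consider sequences of solutions $v_j$, with nonlinearities $f_j$ and one-dimensional profiles $w_j$, in two settings.
\begin{enumerate}[label=(\Alph*)]
\item $v_j$ solves \eqref{eq_P} for a fixed $p>1$, so that $f_j(s)=s^p-s$ and $w_j=w_0$.
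\item $v_j$ solves \eqref{eq_Pm} with $m=m_j\downarrow0$, so that $f_j=f_{m_j}$ and $w_j=W_{m_j}$.
\end{enumerate}
We drop the index $j$ and put
\[
\phi=v-w,\qquad Z=-w',\qquad\nu=\int_0^\infty Z^2\,dt,\qquad\lambda=\frac1\nu\int_0^\infty\phi Z\,dt .
\]
Constants are independent of $j$, and $o(1)$ refers to $j\to\infty$, uniformly in $x'$.

\subsection{The projected equation}

\begin{proposition}\label{prop_expand}
Suppose that $v_j\ne w_j$ and $\|v_j-w_j\|_{L^\infty}\to0$. Then $\lambda>0$, $\sup\lambda\to0$, and
\[
-\Delta\lambda=k\lambda^2\quad\text{in }\R^{N-1},\qquad k=C_*+o(1),
\]
for a constant $C_*>0$. In setting {\rm(A)} with $p<2$, we have more precisely
\[
k=C_p+\big(\kappa(p)+o(1)\big)\lambda .
\]
\end{proposition}

\begin{proof}
By (F1), $\phi>0$, so $\lambda>0$; clearly $\sup\lambda\to0$. With $\mathcal L=-\partial_t^2-f'(w)$,
\[
(-\Delta'+\mathcal L)\phi=R:=f(v)-f(w)-f'(w)\phi=\tfrac12f''(\xi)\phi^2,\qquad w<\xi<v .
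\]
Projecting on $Z$ gives
\[
-\Delta\lambda=S:=\frac1\nu\int_0^\infty RZ\,dt>0 .
\]
By the formulas for $f$ and $w$, and by \eqref{eq_unif}, in both settings
\begin{equation}\label{eq_dom}
0\le f'(v)-f'(w)\le C(1+t^2),\qquad Zf''(\xi)\le C(1+t).
\end{equation}
On each bounded slab, $f'(v)-f'(w)$ and $f''(\xi)-f''(w)$ tend to zero uniformly.

\emph{Step 1: $\phi\le C\lambda(x')e^{-2t/3}$.} The argument follows \cite[Proposition 14]{Le}. We have $-\Delta\phi=a\phi$ with $a=(f(v)-f(w))/\phi$. For large $j$, the coefficient $a$ is uniformly bounded on bounded slabs, $a\le K$ everywhere, and $a\le-\frac49$ for $t\ge t_1$, with fixed $K,t_1\geq 1$. Choose $t_0\in(0,t_1)$ with $Kt_0^2\le1$.

Harnack's inequality along the segment $\{x'\}\times[t_0,t_1]$ gives $\phi\le C\lambda(x')$ for $t_0\le t\le t_1$. Since $\lambda$ is superharmonic, $\lambda e^{-2t/3}$ is a supersolution of $-\Delta+\frac49$. Likewise $\lambda\cos(\sqrt K\,t)$ is a supersolution of $-\Delta-K$ for $t<t_0$. The maximum principle in $\{t>t_1\}$ and in $\{t<t_0\}$ proves the claim.

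\emph{Step 2: a transverse estimate.} Write $\|\cdot\|$ for the norm of $L^2(0,\infty)$. By (F2), $\mathcal L\ge\gamma>0$ on $Z^\perp$, uniformly in $j$. Let $y(x',t)$ vanish at $t=0$, be orthogonal to $Z$ for each $x'$, and decay exponentially in $t$ together with its first two derivatives, uniformly in $x'$. For a positive $C^2$ function $\Psi(x')$ we claim that
\begin{equation}\label{eq_trans}
\|(-\Delta'+\mathcal L)y\|\le\Psi\ \text{ and }\ \Delta\Psi\le\tfrac\gamma2\Psi\qquad\Longrightarrow\qquad\|y\|\le\tfrac2\gamma\Psi .
\end{equation}
Indeed, by Kato's inequality as in \cite[Section 11]{Le}, $\Delta\|y\|\ge\gamma\|y\|-\Psi$ wherever $\|y\|>0$. So $D=\|y\|-\frac2\gamma\Psi$ is bounded above and satisfies $\Delta D\ge\gamma D$ wherever $D>0$. Hence $D\le0$.

\emph{Step 3: first order.} Let $y=\phi-\lambda Z$. Then $(-\Delta'+\mathcal L)y=R-SZ$ is the projection of $R$ on $Z^\perp$. Since $0\le R\le(f'(v)-f'(w))\phi$, Step 1 and \eqref{eq_dom} give $\|R\|=o(1)\lambda$. Taking for $\Psi$ a small multiple of $\lambda$ in \eqref{eq_trans}, we get $\|y\|=o(1)\lambda$.

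Now consider $S=\frac1{2\nu}\int f''(\xi)\phi^2Z\,dt$. By Step 1 and \eqref{eq_dom}, the integrand is at most $C\lambda^2(1+t)e^{-4t/3}$. On bounded intervals, $\phi/\lambda-Z\to0$ in $L^2$. Hence
\[
\frac S{\lambda^2}=\frac1{2\nu}\int_0^\infty f''(w)Z^3\,dt+o(1).
\]
The first term on the right is $C_p$ in setting (A). In setting (B) it has a positive limit, by \eqref{eq_unif} and dominated convergence. This proves the first assertion.

\emph{Step 4: second order.} Assume (A) and $p<2$, so that $w^{p-2}\le Ce^t$. By Step 1, $R\le C\lambda^2e^{-t/3}$. With Step 3 this gives
\[
\big\|R-\tfrac12f''(w)\lambda^2Z^2\big\|=o(1)\lambda^2 .
\]
Since $0<-\Delta\lambda\le C(\sup\lambda)\lambda$, Harnack's inequality and the gradient estimate on balls of radius $(\sup\lambda)^{-1/2}$ give $|\nabla\lambda|=o(1)\lambda$. So $\Delta(\lambda^2)=o(1)\lambda^2$. Let $\Pi$ be the projection on $Z^\perp$. By \eqref{eq_h},
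\[
(-\Delta'+\mathcal L)(y-\lambda^2h)=\Pi\big(R-\tfrac12f''(w)\lambda^2Z^2\big)+\Delta(\lambda^2)\,h .
\]
Taking for $\Psi$ a small multiple of $\lambda^2$ in \eqref{eq_trans}, we get $\|y-\lambda^2h\|=o(1)\lambda^2$.

By Taylor's formula, with $w<\tilde\xi<v$,
\[
\nu S=\frac12\int_0^\infty f''(w)Z(\lambda Z+y)^2\,dt+\frac16\int_0^\infty f'''(\tilde\xi)Z\phi^3\,dt .
\]
The function $f''(w)Z$ is bounded, so the first term equals $\nu C_p\lambda^2+\lambda^3\int f''(w)Z^2h\,dt+o(1)\lambda^3$. The second integrand is bounded in absolute value by $Cw^{p-2}\phi^3\le C\lambda^3e^{-t}$. So the second term equals $\frac16\lambda^3\int f'''(w)Z^4\,dt+o(1)\lambda^3$. Comparison with \eqref{eq_kappa} finishes the proof.
\end{proof}

\subsection{The critical boundary dimension}

\begin{lemma}\label{lem_obata}
Let $C_*>0$ and $\kappa<0$. There is no bounded positive $\lambda\in C^3(\R^6)$ such that $-\Delta\lambda=k\lambda^2$, where
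\[
k=C_*+(\kappa+\epsilon)\lambda,\qquad|\epsilon(x')|\le|\kappa|/8,\qquad\inf k>0 .
\]
\end{lemma}

\begin{proof}
Suppose there is one. For $\rho\ge1$, let $\zeta$ be a standard cutoff equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$. Testing the equation with $\zeta^4$ gives $\int_{B_\rho}\lambda^2\le C\rho^2$, and so $\int_{B_\rho}\lambda^{3/2}\le C\rho^3$. Testing with $\lambda^{1/2}\zeta^2$ and using the boundedness of $\lambda$, we then find
\begin{equation}\label{eq_growth}
\int_{B_\rho}\big(\lambda^{-1/2}|\nabla\lambda|^2+\lambda^{7/2}\big)\le C\rho^2 .
\end{equation}

Put $u=\lambda^{-1/2}$ and $E=D^2u-\frac16(\Delta u)I$. Then $u\Delta u=\frac k2+3|\nabla u|^2$, whence $u\nabla\Delta u=\frac12\nabla k+6E\nabla u$. Since $\operatorname{div}E=\frac56\nabla\Delta u$,
\[
\operatorname{div}\big(u^{-5}E\nabla u\big)=u^{-5}|E|^2-\tfrac5{24}\lambda^{3/2}\nabla k\cdot\nabla\lambda .
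\]
Multiply by $\zeta^2$ and integrate, moving the derivative off $\epsilon\lambda$. With $I_\zeta=\int\lambda^{3/2}|\nabla\lambda|^2\zeta^2$, the result is
\[
\int u^{-5}|E|^2\zeta^2+\tfrac5{24}|\kappa|I_\zeta=-2\int u^{-5}\zeta\,E\nabla u\cdot\nabla\zeta-\tfrac5{24}\int\epsilon\lambda\operatorname{div}\big(\lambda^{3/2}\zeta^2\nabla\lambda\big).
\]
Let $J_\zeta=\int\lambda^{5/2}\zeta|\nabla\lambda||\nabla\zeta|$. Integration by parts gives $\int\lambda^{5/2}\zeta^2|\Delta\lambda|\le\frac52I_\zeta+2J_\zeta$, because $\Delta\lambda<0$. So the last integral in the previous display is at most $\frac12|\kappa|(I_\zeta+J_\zeta)$ in absolute value, and its $I_\zeta$ part can be absorbed on the left.

Let $Q=u^{-5}|E|^2+\lambda^{3/2}|\nabla\lambda|^2$, and note that $u^{-5}|\nabla u|^2=\frac14\lambda^{-1/2}|\nabla\lambda|^2$. The Cauchy--Schwarz inequality and \eqref{eq_growth} yield
\[
\int Q\zeta^2\le C\Big(\int_{B_{2\rho}\setminus B_\rho}Q\zeta^2\Big)^{1/2},
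\]
with $C$ independent of $\rho$. This shows first that $Q$ is integrable, and then that $Q=0$. So $\lambda$ is constant, which contradicts $-\Delta\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
If the theorem fails, there is a sequence in setting (A) to which Proposition \ref{prop_expand} applies. For $N=6$ and large $j$, this contradicts Corollary \ref{cor_pinch}. For $N=7$, the hypothesis $\kappa(p)<0$ implies $p<2$, and we contradict Lemma \ref{lem_obata}.
\end{proof}

\section{The limit $p\downarrow1$ and uniqueness in dimension six}\label{sec_limit}

\begin{proposition}\label{prop_compact}
Let $N\ge2$, and let $v_j$ solve \eqref{eq_Pm} with $m=m_j\downarrow0$. Then $\sup_j\|v_j\|_{L^\infty}<\infty$. Moreover, for each $\varepsilon>0$ there is $T_\varepsilon$ such that $v_j\le\varepsilon$ on $\{t\ge T_\varepsilon\}$ for all large $j$.
\end{proposition}

\begin{proof}
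\emph{Step 1: a uniform bound.} Suppose that $M_j=\sup v_j\to\infty$ along a subsequence. Choose $x_j$ with $v_j(x_j)\ge M_j/2$, and put
\[
\sigma_j=\frac{M_j^{m_j}-1}{m_j}\ge\log M_j,\qquad u_j(y)=M_j^{-1}v_j\big(x_j+\sigma_j^{-1/2}y\big).
\]
Then $0<u_j\le1$, and
\[
-\Delta u_j=u_j-\Big(m_j+\frac1{\sigma_j}\Big)\frac{u_j(1-u_j^{m_j})}{m_j}.
\]
The last fraction lies between $0$ and $u_j|\log u_j|\le1$. The boundary values of $u_j$ are constants that tend to zero. By elliptic estimates, a subsequence converges to a solution $u\ge0$ of $-\Delta u=u$, in $\R^N$ or in a half-space containing the origin, with $u(0)\ge\frac12$. Then $u>0$ in this domain. This is impossible, since the domain contains balls whose first Dirichlet eigenvalue is less than $1$.

\emph{Step 2: monotonicity.} Fix $j$ with $m_j\le1$, write $v=v_j$ and $c=W_{m_j}(0)>1$, and set
\[
T_j=\sup\Big\{t\ge0:\ \sup_{x'}v(x',t)\ge c\Big\}<\infty .
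\]
We claim that $v_t<0$ for $t>T_j/2$. We use moving planes \cite{GNN}. For $\ell>T_j/2$, let
\[
D_\ell(x',t)=v(x',2\ell-t)-v(x',t),\qquad\ell\le t\le2\ell .
\]
Then $D_\ell=0$ on $\{t=\ell\}$, and $D_\ell$ has a positive infimum on $\{t=2\ell\}$. If $\ell$ is large, then $v\le e^{-2}$ for $t\ge\ell$, and \eqref{eq_unif} with the maximum principle gives $D_\ell\ge0$.

Suppose that $D_\ell\ge0$ for some $\ell>T_j/2$. Then
\begin{equation}\label{eq_strict}
\inf\frac{D_\ell}{t-\ell}>0 .
\end{equation}
Otherwise, tangential translates of $D_\ell$ converge to a nonnegative solution of a linear equation with bounded coefficients. The limit is positive on $\{t=2\ell\}$, and it has either an interior zero or a vanishing normal derivative at a point of $\{t=\ell\}$. The strong maximum principle and Hopf's lemma exclude both.

The quotient in \eqref{eq_strict} equals $-\int_{-1}^1v_t(x',\ell+s(t-\ell))\,ds$, so it is uniformly continuous in $(\ell,x',t)$. Hence the set of $\ell$ for which $D_\ell\ge0$ is nonempty, open and closed in $(T_j/2,\infty)$. So \eqref{eq_strict} holds for all $\ell>T_j/2$, and the claim follows.

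\emph{Step 3: uniform decay.} In $\{t>T_j/2\}$, the function $-\partial_tv_j$ is a positive solution of the linearized equation. Hence $\int f_{m_j}'(v_j)\psi^2\le\int|\nabla\psi|^2$ for all $\psi$ compactly supported there. Take $\psi=v_j\zeta$ and use $sf_m'(s)-f_m(s)=s^{1+m}$ to get
\[
\int v_j^{2+m_j}\zeta^2\le\int v_j^2|\nabla\zeta|^2 .
\]

Suppose that, along a subsequence, there are points $x_j=(x_j',t_j)$ with $t_j-T_j/2\to\infty$ and $\inf v_j(x_j)>0$. By Step 1, a further subsequence of $v_j(x_j+\cdot)$ converges locally uniformly in $\R^N$ to a bounded function $V\not\equiv0$. It satisfies $\int V^2\zeta^2\le\int V^2|\nabla\zeta|^2$ for all $\zeta\in C_c^\infty(\R^N)$. By approximation we may take $\zeta=e^{-|x|/2}$, which gives $V\equiv0$. So there are no such points.

Since $\sup_{x'}v_j(x',T_j)>1$, this shows first that $T_j$ is bounded, and then that the decay is uniform.
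\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose the theorem is false. Then there are $m_j\downarrow0$ and solutions $v_j\ne W_{m_j}$ of \eqref{eq_Pm} in $\R^6_+$, and $v_j>W_{m_j}$ by (F1).

We claim that $\|v_j-W_{m_j}\|_{L^\infty}\to0$. If not, then along a subsequence there are $\varepsilon>0$ and points $(x_j',t_j)$ at which $v_j-W_{m_j}\ge\varepsilon$. By Proposition \ref{prop_compact}, the heights $t_j$ are bounded. By the same proposition and elliptic estimates, a subsequence of $v_j(x_j'+\cdot,\cdot)$ converges in $C^1_{\rm loc}(\overline{\R^6_+})$ to a solution $V\ge W_0$ of \eqref{eq_log}. We have $V\ne W_0$, contrary to Theorem \ref{thm_log}. This proves the claim.

Proposition \ref{prop_expand} now applies in setting (B). It provides bounded positive functions $\lambda_j$ on $\R^5$ such that $-\Delta\lambda_j/\lambda_j^2$ converges uniformly to a positive constant. For large $j$ this contradicts Corollary \ref{cor_pinch}.
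\end{proof}

\end{document}
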